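\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\n}{\mathbf n}
\newcommand{\tb}{\mathbf t}
\newcommand{\A}{\mathscr A}
\newcommand{\cL}{\mathcal L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hut}{H^1_{tan}(\Sigma;\mathbb S^2)}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Well-posedness and local minimizers for the full Frank energy of nematic shells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Napoli--Vergori energy of a nematic film on a closed surface of genus one, with arbitrary positive elastic moduli. We prove that: i) every finite-energy equilibrium is smooth; ii) for every $H^1$ datum the gradient flow has exactly one weak solution, which is smooth for positive times and converges to a single equilibrium; iii) the conjecture of Segatti, Snarski and Veneroni on the uniqueness of the local minimizer with given winding number holds on all axisymmetric tori if and only if the winding along the parallels is nonzero. In each of the other classes the number of local minimizers tends to infinity as the hole of the torus closes. On a fixed torus the conjecture fails for at most finitely many classes.
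\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When a thin layer of nematic liquid crystal covers a rigid surface $\Sigma\subset\R^3$, its state is described by a unit tangent field $\n$, the director. Napoli and Vergori \cite{NV1,NV2} proposed for such a \emph{nematic shell} the energy
\begin{equation}\label{eq:W}
W(\n)=\frac12\int_\Sigma K_1(\Div_s\n)^2+K_2(\n\cdot\curl_s\n)^2+K_3|\n\times\curl_s\n|^2\,d\mathrm{Vol},
\end{equation}
where $K_1,K_2,K_3>0$ are the splay, twist and bend moduli. The surface operators in \eqref{eq:W} depend on the embedding of $\Sigma$ as well as on its metric.

The analysis of \eqref{eq:W} was begun by Segatti, Snarski and Veneroni \cite{SSV} (see also \cite{SSV0}). They showed that a closed surface carries directors of finite energy exactly when it has genus one. In the \emph{one-constant approximation} $K_1=K_2=K_3$ they constructed a global weak solution of the gradient flow \cite[Theorem 2]{SSV}. On the axisymmetric torus, still with one constant, they obtained uniqueness and regularity for the equation of the director angle, and convergence to equilibria along sequences of times \cite[Theorem 3]{SSV}. We go beyond these results in three directions:
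\begin{itemize}
\item[(a)] the regularity of all weak equilibria, for arbitrary moduli;
\item[(b)] the uniqueness, smoothness and convergence of the flow, for arbitrary moduli and surfaces;
\item[(c)] the uniqueness conjecture for local minimizers stated in \cite[Section 8]{SSV}.
\end{itemize}

\medskip\noindent\textbf{(a) Regularity.}
If $K_1\ne K_3$, the angle of the director solves a quasilinear equation with quadratic growth in the gradient. The classical theory \cite{Gia} covers minimizers and \emph{bounded} solutions. Boundedness is a real issue: $\log\log(1/|x|)$ is an $H^1$ solution of $-\Delta u=|\nabla u|^2$ near the origin, and there are variational examples as well \cite{Fre}. In Theorem \ref{th:reg} we prove that the Frank energy has no such solutions. After a quasiconformal change of variables, the quadratic term becomes a trace-free form in the gradient. We estimate it between consecutive level sets by a weighted version of an inequality of Maz'ya and Shaposhnikova \cite{MS}; the underlying cancellation also appears in Delort's work on vortex sheets \cite{Del}. The determinant of the stress tensor then gives an $H^2$ estimate that needs no smallness assumption.

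\medskip\noindent\textbf{(b) The gradient flow.}
Theorem \ref{th:flow} shows that the flow is well posed in the whole energy class and that each trajectory has a limit. We do not assume that weak solutions satisfy an energy inequality. The picture for $\mathbb S^2$-valued maps in two dimensions is different. There the Oseen--Frank flow is known to be smooth away from finitely many times \cite{HX}. Weak solutions of the harmonic map flow are unique if their energy does not increase \cite{Frei}, but not in general \cite{BDH,Top}.

\medskip\noindent\textbf{(c) Local minimizers on a torus.}
A director on the torus with radii $R>r$ has a winding number $h=(h_\theta,h_\phi)\in\Z^2$, counted along meridians and parallels. It was conjectured in \cite{SSV} that, in the one-constant approximation, each class $h\neq(0,0)$ contains only one local minimizer up to symmetries. Theorem \ref{th:torus} proves this when $h_\phi\neq0$, for arbitrary moduli and even among all equilibria. It disproves it for \emph{every} class $(h_\theta,0)$ once $R/r$ is close enough to $1$. The extra minimizers consist of walls piled up on both sides of the outer equator, which attracts them but does not let them through. The theorem also shows that on a given torus only finitely many classes can be exceptional. We do not determine this finite set: for example, the class $(1,0)$ for $R/r=2$ is left open.

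\subsection{Structure of the paper}
Section \ref{sec:frame} sets up the problem in terms of the angle. Sections \ref{sec:reg}, \ref{sec:flow} and \ref{sec:torus} contain the statements and proofs for (a), (b) and (c), respectively. The appendix contains the explicit construction of a barrier.

\section{Functional framework}\label{sec:frame}

Let $\Sigma\subset\R^3$ be a smooth, closed, connected surface of genus one, with unit normal $\boldsymbol\nu$ and shape operator $\mathfrak B$. Let $\Hut$ be the set of unit tangent fields of class $H^1$, and put $\tb=\boldsymbol\nu\times\n$. For $\psi\in C^\infty(\Sigma)$ let $\delta W(\n)[\psi]$ be the derivative at $\eps=0$ of $W(\cos(\eps\psi)\n+\sin(\eps\psi)\tb)$. We call $\n\in\Hut$ an \emph{equilibrium} if $\delta W(\n)=0$.

\medskip\noindent\textbf{Definition.}
A \emph{weak solution} of the gradient flow is a field $\n$ such that $\n\in L^\infty(0,T;\Hut)$ and $\partial_t\n\in L^2(\Sigma\times(0,T))$ for every $T>0$, and, for a.e.\ $t$,
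\[
\int_\Sigma(\partial_t\n\cdot\tb)\,\psi\,d\mathrm{Vol}+\delta W(\n)[\psi]=0\qquad\text{for all }\psi\in C^\infty(\Sigma).
\]
With one constant, this is the notion used in \cite[Lemma 5.1]{SSV}.

\medskip
By uniformization, $\Sigma$ is a flat torus $\Omega=\R^2/(\Z\mathbf l_1+\Z\mathbf l_2)$ with a metric $\varrho(x)|dx|^2$, where $\varrho>0$ is smooth. Let $\mathbf e_i=\varrho^{-1/2}\partial_i$. By the lifting lemma of Bethuel and Zheng \cite[Lemma 4]{BZ}, every $\n\in\Hut$ can be written as $\n=\cos\alpha\,\mathbf e_1+\sin\alpha\,\mathbf e_2$, with $\alpha$ in one of the affine spaces
\[
\A_h=\{\alpha\in H^1_{loc}(\R^2):\ \alpha(\cdot+\mathbf l_i)=\alpha+2\pi h_i,\ i=1,2\},\qquad h\in\Z^2.
\]
The angle is unique modulo $2\pi$, and $h$ is the winding number of $\n$. From now on derivatives and integrals are Euclidean, and $\|\cdot\|_p$ is the $L^p$ norm on a period cell. The letters $c,C$ denote positive constants that may change from line to line.

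The formulas of \cite[Section 6.1]{SSV} and conformal invariance give
\[
W(\alpha)=\int_\Omega\tfrac12\,a(\alpha)(\nabla\alpha-\mathbb A)\cdot(\nabla\alpha-\mathbb A)+P(x,\alpha)\,dx,\qquad a(z)=K_3\,n\otimes n+K_1\,n'\otimes n'.
\]
Here $n(z)=(\cos z,\sin z)$, the smooth periodic field $\mathbb A$ is the spin connection, and
$P=\frac\varrho2\big(K_2(\mathfrak B\n\cdot\tb)^2+K_3(\mathfrak B\n\cdot\n)^2\big)$.
Both $a$ and $P$ are $\pi$-periodic trigonometric polynomials in the angle. In the first variation the terms that are linear in $\nabla\alpha$ cancel, and the Euler--Lagrange operator is
\[
\cL u=\cL_0u+g(x,u),\qquad \cL_0u:=-\Div(a(u)\nabla u)+\tfrac12a'(u)\nabla u\cdot\nabla u,
\]
where $g=a:\nabla\mathbb A+\frac12a'\mathbb A\cdot\mathbb A+\partial_zP$ is bounded together with all its derivatives. Equations involving $\cL$ are understood in distributions; by approximation, bounded $H^1$ test functions are admissible. The direct method gives a minimizer of $W$ in each $\A_h$.

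A weak solution is of class $H^1$ in space-time, so it has an $H^1_{loc}$ lifting on $\R^2\times(0,T)$. Since integer-valued $H^1$ functions are constant, $h$ does not depend on time. Thus weak solutions are exactly the fields whose angle $\alpha(t)\in\A_h$ belongs to $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$ for all $T$ and solves
\begin{equation}\label{eq:flow}
\varrho\,\partial_t\alpha+\cL\alpha=0.
\end{equation}

\section{Regularity of weak equilibria}\label{sec:reg}

\begin{theorem}\label{th:reg}
Let $u\in\A_h$ solve $\cL_0u=f$ with $f\in L^2(\Omega)$. Then $u\in H^2_{loc}(\R^2)$ and
\begin{equation}\label{eq:H2}
\|\nabla u\|_4^2+\|\nabla^2u\|_2\le C\,(1+\|\nabla u\|_2)\,(\|\nabla u\|_2+\|f\|_2),
\end{equation}
with $C=C(\Omega,K_1,K_3)$. In particular, every equilibrium of $W$ is smooth.
\end{theorem}

We identify $\R^2$ with $\C$ and write $\partial,\bar\partial$ for the complex derivatives. We shall use Trudinger's inequality in the form: if $U\in H^1_{loc}$, then $e^{\lambda|U|}\in L^1_{loc}$ for every $\lambda$.

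\subsection{A trace-free quadratic term}
For constant $\gamma$, the next lemma is contained in \cite[Theorem 1]{MS}.

\begin{lemma}\label{lem:bil}
Let $w\in H^1(\C;\R)$ have compact support, and let $\Delta w$ be a measure of total variation $M<\infty$. If $\gamma\in H^1\cap L^\infty$ on a neighbourhood of the support of $w$, then
\[
\Big|\int\gamma\,(\partial w)^2\Big|\le CM\Big(M\|\gamma\|_\infty+\int|\nabla\gamma||\nabla w|\Big).
\]
\end{lemma}
\begin{proof}
Mollification does not increase $M$, so we may assume that $w$ is smooth. Let $v=\frac1{4\pi}\frac{\bar z}{z}*\Delta w$. Then $|v|\le M/4\pi$ and $\bar\partial v=\frac1{\pi z}*\bar\partial\partial w=\partial w$. Therefore
\[
\int\gamma(\partial w)^2=\int\gamma\,\partial w\,\bar\partial v=-\int v\,\big(\tfrac14\gamma\Delta w+\bar\partial\gamma\,\partial w\big).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:bdd}
Let $D\subset\C$ be open, $\gamma\in H^1_{loc}\cap L^\infty(D;\C)$ and $F\in L^p_{loc}(D)$ with $p>1$. Every real solution $U\in H^1_{loc}(D)$ of
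\begin{equation}\label{eq:model}
-\Delta U=\re\big(\gamma(\partial U)^2\big)+F
\end{equation}
is locally bounded.
\end{lemma}
\begin{proof}
Multiplying $U$ by a constant, we may assume $|\gamma|\le1$. Then $q:=-\Delta U$ satisfies $|q|\le\frac14|\nabla U|^2+|F|$. Each point of $D$ is the centre of a disc $B\Subset D$ on whose boundary $U$ is bounded. Subtracting a constant, assume $U\le0$ on $\partial B$. Since $-U$ solves an equation of the same type, it suffices to bound $U$ from above in $B$. All sets below are subsets of $B$.

\emph{Step 1: the flux through the level sets.} For $s\ge0$ put $m(s)=\int_{\{U>s\}}q$. If $\tau$ is smooth and bounded, vanishes on $(-\infty,0]$, and $\tau'$ has compact support, then testing with $\tau(U)$ gives
\[
\int_B\tau'(U)|\nabla U|^2=\int_Bq\,\tau(U)=\int_0^\infty\tau'(s)m(s)\,ds.
\]
So $m$ is the density on $(0,\infty)$ of the image of $|\nabla U|^2dx$ under $U$. Being right-continuous, $m$ is nonnegative everywhere. For integers $k\geq 0$ set
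\[
E_k=\{k<U\le k+1\},\quad m_k=m(k),\quad e_k=\int_{E_k}|\nabla U|^2=\int_k^{k+1}m,\quad \eps_k=\int_{\{U>k\}}|F|.
\]
By the inequalities of Trudinger and H\"older, $\eps_k$ decays faster than any exponential. For $s\in[k,k+1]$ we have $|m(s)-m_k|\le\int_{E_k}|q|\le\frac14e_k+\eps_k$. Integrating in $s$ we get $|e_k-m_k|\le\frac14e_k+\eps_k$. Hence $\sum m_k<\infty$ and
\begin{equation}\label{eq:band}
e_k+\sup_{[k,k+1]}m+\int_{E_k}|q|\le C(m_k+\eps_k).
\end{equation}

\emph{Step 2: the flux is almost constant.} Let $w_k=\min\{(U-k)_+,1\}$, extended by zero outside $B$. Take $\tau$ as above, with $\tau'$ supported in $[k,k+1]$, $0\le\tau'\le1$ and $\int|\tau''|=2$. Extending $\tau(U)$ by zero, we have
\[
\Delta\tau(U)=\big(\tau''(U)|\nabla U|^2-\tau'(U)q\big)\mathbf 1_B\qquad\text{in }\C,
\]
as one sees by testing the equation with $\tau'(U)\varphi$, $\varphi\in C_c^\infty(\C)$. The $L^1$ norm of the right-hand side is at most $2\sup_{[k,k+1]}m+\int_{E_k}|q|$. Letting $\tau'\to\mathbf 1_{(k,k+1)}$ and using \eqref{eq:band}, we find that $\Delta w_k$ is a measure of total variation at most $C(m_k+\eps_k)$. Lemma \ref{lem:bil} now gives
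\[
m_k-m_{k+1}=\re\int\gamma(\partial w_k)^2+\int_{E_k}F\le\delta_k(m_k+\eps_k)+\eps_k,
\]
where $\delta_k=C\big(m_k+\eps_k+\int_{E_k}|\nabla\gamma||\nabla U|\big)$. The sets $E_k$ are disjoint, so $\sum\delta_k<\infty$. For large $k$ we thus have $(1-\delta_k)m_k\le m_{k+1}+2\eps_k$. Iterating this inequality, and using $m_j\to0$ and the convergence of $\prod(1-\delta_j)$, we obtain
\[
m_k\le C\sum_{j\ge k}\eps_j\qquad\text{for large }k.
\]

\emph{Step 3: conclusion.} By Step 2 and \eqref{eq:band}, $e_k$ decays faster than any exponential. Therefore $e^U\in H^1(B)$. Test the equation with $\varphi\min\{e^U,j\}$, where $0\le\varphi\in C_c^\infty(B)$, and let $j\to\infty$. We get
\[
-\Delta e^U=e^U(q-|\nabla U|^2)\le e^U|F|\in L^{p_1}(B),\qquad 1<p_1<p.
\]
As $e^U\le1$ on $\partial B$, the global bound for subsolutions \cite[Theorem 8.15]{GT} shows that $e^U$ is bounded.
\end{proof}

\subsection{Proof of Theorem \ref{th:reg}}
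We need the following known fact (see \cite{CFMOZ} and \cite[Chapter 5]{AIM}), whose proof we recall.

\begin{lemma}\label{lem:qc}
Let $\mu\in H^1(\C;\C)$ have compact support and $\|\mu\|_\infty<1$. Then there are a quasiconformal homeomorphism $\Phi$ of $\C$ and $\sigma\in H^1_{loc}(\C;\C)$ such that $d\Phi=e^\sigma(dz+\mu\,d\bar z)$.
\end{lemma}
\begin{proof}
For smooth $\mu$, the principal solution of $\bar\partial\Phi=\mu\,\partial\Phi$ satisfies $\partial\Phi=e^\sigma$, where $\sigma$ is the Cauchy transform of $(I-\mu\mathcal S)^{-1}\partial\mu$ and $\mathcal S$ is the Beurling transform. Since $\mathcal S$ is an isometry of $L^2$, the local $H^1$ norms of $\sigma$ are controlled by $\|\partial\mu\|_2/(1-\|\mu\|_\infty)$ and by the size of the support. For general $\mu$, mollify. The principal solutions converge locally uniformly. Along a subsequence, the functions $e^\sigma$ converge in $L^2_{loc}$ by the theorems of Rellich and Trudinger.
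\end{proof}

\begin{proof}[Proof of Theorem \ref{th:reg}]
\emph{Step 1: $u$ is locally bounded.} Consider the frame $X_1=\sqrt{K_3}\,n(u)$, $X_2=\sqrt{K_1}\,n'(u)$, acting as derivations. The equation reads
\begin{equation}\label{eq:frameeq}
\int X_1u\,X_1\psi+X_2u\,X_2\psi+\frac{K_3-K_1}{\sqrt{K_1K_3}}\,X_1u\,X_2u\;\psi\,dx=\int f\psi\,dx.
\end{equation}
The dual coframe satisfies
\[
\vartheta_1+i\vartheta_2=c_0e^{-iu}(dz+\varkappa e^{2iu}d\bar z),\qquad c_0=\frac{K_1^{-1/2}+K_3^{-1/2}}2,\quad\varkappa=\frac{\sqrt{K_1}-\sqrt{K_3}}{\sqrt{K_1}+\sqrt{K_3}}\in(-1,1).
\]
Fix a disc $B$ and apply Lemma \ref{lem:qc} to $\mu=\chi\varkappa e^{2iu}$, where $\chi$ is a cut-off function equal to $1$ on $B$. In $B$ we have $d\Phi=\Lambda(\vartheta_1+i\vartheta_2)$ with $\Lambda=c_0^{-1}e^{\sigma+iu}$, and the Jacobian of $\Phi$ is $|\Lambda|^2/\sqrt{K_1K_3}$. Quasiconformal maps preserve $H^1_{loc}$ and obey the chain rule and the change of variables formula \cite[Chapter 3]{AIM}. Writing $u=U\circ\Phi$ and $\psi=\Psi\circ\Phi$, we have $X_1u-iX_2u=2\Lambda\,\partial U$, whence
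\[
\sum_jX_ju\,X_j\psi=|\Lambda|^2\,\nabla U\cdot\nabla\Psi,\qquad X_1u\,X_2u=-2\im\big(\Lambda^2(\partial U)^2\big).
\]
So \eqref{eq:frameeq} becomes \eqref{eq:model} in $\Phi(B)$, with
\[
\gamma\circ\Phi=-2i\,\frac{K_3-K_1}{\sqrt{K_1K_3}}\,e^{2i(u+\im\sigma)},\qquad F\circ\Phi=|\Lambda|^{-2}f.
\]
Here $\gamma\in H^1_{loc}\cap L^\infty$. Also $\int_{\Phi(B)}|F|^{3/2}=C\int_B|f|^{3/2}|\Lambda|^{-1}$ is finite by Trudinger's inequality. Lemma \ref{lem:bdd} applies.

\emph{Step 2: $u\in H^2_{loc}$.} This part is classical. Let $\bar u$ be the mean of $u$ on a ball $B_{2\delta}$ and let $\chi$ be a cut-off function between $B_\delta$ and $B_{2\delta}$. Testing with $\chi^2\sinh(\lambda(u-\bar u))$ for large $\lambda$ gives
\[
\int_{B_\delta}|\nabla u|^2\le C\delta^{-2}\int_{B_{2\delta}}|u-\bar u|^2+C\int_{B_{2\delta}}|f|,
\]
where $C$ depends on the local bound for $u$. The Sobolev--Poincar\'e inequality and Gehring's lemma \cite[Chapter V]{Gia} yield $\nabla u\in L^p$ for some $p>2$. Hence $a(u)$ is continuous. If $2<p<4$, then $\Div(a(u)\nabla u)\in L^{p/2}$, and the linear $W^{1,p}$ theory improves $p$ to $2p/(4-p)$. This doubles $\frac12-\frac1p$, so after finitely many steps $\nabla u\in L^4$. Now $a(u)\in W^{1,4}$ and $\Div(a(u)\nabla u)\in L^2$, and difference quotients give $u\in H^2_{loc}$.

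\emph{Step 3: the estimate.} Put $G=\frac12a(u)\nabla u\cdot\nabla u$ and let $S=a(u)\nabla u\otimes\nabla u-G\,\mathrm{Id}$ be the stress tensor, with columns $S_1,S_2$. It is periodic, and a direct computation gives
\[
\det S=-G^2,\qquad\Div S_j=-f\,\partial_ju.
\]
Let $\varphi_j$ be a periodic solution of $\Delta\varphi_j=\Div S_j$. The fields $S_j-\nabla\varphi_j$ are divergence free and in $L^2$. By Fourier series, the integral of their determinant is $|\Omega|\det\bar S$, where $\bar S$ is the mean of $S$. Since also $\int_\Omega\det(\nabla\varphi_1,\nabla\varphi_2)=0$, we get
\[
-\int_\Omega G^2=|\Omega|\det\bar S+\int_\Omega\det(\nabla\varphi_1,S_2)+\det(S_1,\nabla\varphi_2).
\]
Write $E=\|\nabla u\|_2$ and $X=\|\nabla u\|_4$. Then $|\bar S|\le CE^2$, $\|S\|_{4/3}\le CEX$, and $\|\nabla\varphi_j\|_4\le C\|f\nabla u\|_{4/3}\le C\|f\|_2X$. Thus $X^4\le CE^4+CE\|f\|_2X^2$, that is,
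\[
X^2\le CE(E+\|f\|_2).
\]
For a symmetric $2\times2$ matrix $H$, diagonalizing $a$ shows Bernstein's inequality $(a:H)^2/\det a\ge c|H|^2+2\det H$. As $\nabla u$ is periodic, $\int_\Omega\det\nabla^2u=0$. Finally, $a(u):\nabla^2u=-f-\frac12a'(u)\nabla u\cdot\nabla u$. Hence $\|\nabla^2u\|_2\le C(\|f\|_2+X^2)$, and \eqref{eq:H2} follows.

For an equilibrium, $f=-g(x,u)$ is bounded. So $\nabla u\in L^p$ for all finite $p$, and the $L^p$ and Schauder estimates give $u\in C^\infty$.
\end{proof}

\section{Gradient flow of the full energy}\label{sec:flow}

\begin{theorem}\label{th:flow}
Let $\Sigma$ be a smooth, closed, connected surface of genus one in $\R^3$, let $K_1,K_2,K_3>0$, and let $\n_0\in\Hut$.
\begin{itemize}
\item[(i)] \textup{(Well-posedness)} There is exactly one weak solution with $\n(0)=\n_0$. The angles of two solutions with the same winding number satisfy
\begin{equation}\label{eq:stab}
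\|\alpha(t)-\beta(t)\|_2\le C\|\alpha(0)-\beta(0)\|_2,\qquad0\le t\le T,
\end{equation}
where $C$ depends only on $\Sigma$, the moduli, $T$ and a bound for the initial energies.
\item[(ii)] \textup{(Regularity)} The solution belongs to $C([0,T];H^1)\cap L^2(0,T;H^2)$ for all $T$, is smooth on $\Sigma\times(0,\infty)$, and satisfies
\[
W(\n(t))+\int_0^t\!\!\int_\Sigma|\partial_t\n|^2\,d\mathrm{Vol}\,dt'=W(\n_0),\qquad t\ge0.
\]
\item[(iii)] \textup{(Convergence)} As $t\to\infty$, $\n(t)$ converges in $C^\infty(\Sigma)$ to an equilibrium with the winding number of $\n_0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: weak solutions are strong.} Let $\alpha$ be any weak solution. For a.e.\ $t$, Theorem \ref{th:reg} applies to $\alpha(t)$ with $f=-\varrho\,\partial_t\alpha-g$. Hence
\begin{equation}\label{eq:strong}
\int_0^T\|\nabla\alpha\|_4^4+\|\nabla^2\alpha\|_2^2\,dt\le C,
\end{equation}
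where $C$ depends on $T$, $\sup_{(0,T)}\|\nabla\alpha\|_2$ and $\|\partial_t\alpha\|_{L^2(0,T;L^2)}$. By interpolation, $\alpha\in C([0,T];H^1)$.

\emph{Step 2: uniqueness.} We argue as for the harmonic map flow in \cite{Str}. Let $\alpha,\beta$ be weak solutions in $\A_h$, and put $w=\alpha-\beta$ and $p=|\nabla\alpha|+|\nabla\beta|$. For a.e.\ $t$ the function $w$ is periodic and bounded, so we may test the difference of the equations with it. Since $a,a',g$ are bounded and Lipschitz,
\[
\frac12\frac d{dt}\int_\Omega\varrho w^2+c\|\nabla w\|_2^2\le C\int_\Omega p|w||\nabla w|+(1+p^2)w^2.
\]
Ladyzhenskaya's inequality $\|w\|_4^2\le C\|w\|_2\|w\|_{H^1}$ and Young's inequality give
\[
\frac d{dt}\int_\Omega\varrho w^2\le C(1+\|p\|_4^4)\int_\Omega\varrho w^2 .
\]
By \eqref{eq:strong} and Gronwall's lemma,
\begin{equation}\label{eq:gron}
\|w(t)\|_2\le C\|w(t')\|_2\qquad\text{for }0\le t'\le t\le T,
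\end{equation}
with $C$ depending on the same quantities as in \eqref{eq:strong}. This proves uniqueness.

\emph{Step 3: existence.} Let $\alpha_0\in\A_h$ represent $\n_0$. Given $\tau>0$, let $\alpha_k$ minimize $W(\alpha)+\frac1{2\tau}\int_\Omega\varrho(\alpha-\alpha_{k-1})^2$ in $\A_h$. Then
\[
\varrho\,\frac{\alpha_k-\alpha_{k-1}}\tau+\cL\alpha_k=0,\qquad W(\alpha_k)+\frac1{2\tau}\sum_{j\le k}\int_\Omega\varrho(\alpha_j-\alpha_{j-1})^2\le W(\alpha_0).
\]
As $\tau\to0$, the piecewise affine interpolants are bounded in $L^\infty(0,T;H^1)\cap H^1(0,T;L^2)$. Along a subsequence, they and the piecewise constant interpolants converge to a common limit in $L^\infty(0,T;L^2)$. By \eqref{eq:H2}, the piecewise constant interpolants are bounded in $L^2(0,T;H^2)$. They therefore converge strongly in $L^2(0,T;H^1)$, which allows us to pass to the limit in the equation.

\emph{Step 4: smoothness.} Apply \eqref{eq:gron} to $\alpha(\cdot+\eps)$ and $\alpha$, square, divide by $\eps^2$, average over $t'\in(0,t)$, and let $\eps\to0$. We obtain
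\begin{equation}\label{eq:smooth}
\|\partial_t\alpha(t)\|_2^2\le\frac Ct\int_0^t\|\partial_t\alpha\|_2^2\,dt'\qquad\text{for a.e. }t\le T.
\end{equation}
By \eqref{eq:H2}, $\alpha(t)$ is bounded in $H^2$ on compact subsets of $(0,\infty)$. So, for positive times, $\alpha$ is H\"older continuous in space-time and $\varrho\,\partial_t\alpha-a(\alpha):\nabla^2\alpha\in L^p_{loc}$ for all finite $p$. The parabolic $L^p$ and Schauder estimates \cite[Chapter IV]{LSU} give smoothness. The energy identity then holds between positive times. It extends to $t=0$ because $W$ is continuous in $H^1$.

It follows that the constants in \eqref{eq:strong}--\eqref{eq:smooth} depend on the solutions only through their initial energies. This proves (i) and (ii). Restarting the flow at time $t-1$, we also see that all derivatives of $\alpha$ of positive order are bounded on $\{t\ge1\}$ in terms of $W(\alpha_0)$.

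\emph{Step 5: convergence.} There are $t_j\to\infty$ with $\|\partial_t\alpha(t_j)\|_2\to0$. Along a subsequence, and for suitable integers $k_j$, the functions $\alpha(t_j)-k_j\pi$ converge smoothly to an equilibrium $\alpha_\infty\in\A_h$. Moreover $D(t):=W(\alpha(t))-W(\alpha_\infty)$ decreases to $0$. We may assume $D>0$, since otherwise the solution is eventually stationary.

The integrand of $W$ is smooth in $x$ and, uniformly in $x$, analytic in the angle and its gradient. The \L ojasiewicz--Simon inequality \cite[Theorem 3]{Sim} thus gives $\vartheta\in(0,\frac12]$ such that
\[
|W(u)-W(\alpha_\infty)|^{1-\vartheta}\le C\|\cL u\|_2
\]
for $u\in\A_h$ close to $\alpha_\infty$ in $C^3$. By Step 4 and interpolation, there is $\delta>0$ such that this applies to $u=\alpha(t)-k_j\pi$ whenever $t\ge1$ and $\|u-\alpha_\infty\|_2<\delta$. At such times $-\frac d{dt}D^\vartheta\ge c\|\partial_t\alpha\|_2$. Choose $j$ with
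\[
\|\alpha(t_j)-k_j\pi-\alpha_\infty\|_2+c^{-1}D(t_j)^\vartheta<\delta.
\]
Then the trajectory never leaves the $\delta$-ball after $t_j$, and $\int_{t_j}^\infty\|\partial_t\alpha\|_2\,dt<\infty$. So $\alpha(t)$ converges in $L^2$, hence in $C^\infty$, and its limit is an equilibrium.
\end{proof}

\section{Local minimizers on a torus}\label{sec:torus}

Let $\T$ be parametrized by $((R+r\cos\theta)\cos\phi,(R+r\cos\theta)\sin\phi,r\sin\theta)$, and set
\[
b=\frac Rr>1,\qquad\omega=\sqrt{b^2-1},\qquad\ell=\frac\pi\omega,\qquad s=\int_0^\theta\frac{d\theta'}{b+\cos\theta'}.
\]
The metric is $(R+r\cos\theta)^2(ds^2+d\phi^2)$. Thus $(s,\phi)$ are flat coordinates with periods $2\ell$ and $2\pi$, and the frame of Section \ref{sec:frame} is tangent to meridians and parallels. We write $h=(h_\theta,h_\phi)$.

Local minimality refers to the $H^1$ distance in $\A_h$. Local minimizers are equilibria, hence smooth. We call two fields \emph{equivalent} if their angles are related by a map $\alpha\mapsto\pm\alpha(\pm s,\pm\phi+\tau)+k\pi$, with $\tau\in\R$ and $k\in\Z$. These maps include the action of all isometries of $\T$ and the flip $\n\mapsto-\n$.

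\begin{theorem}\label{th:torus}
For all $b>1$ and $K_1,K_2,K_3>0$ the following hold.
\begin{itemize}
\item[(i)] If $h_\phi\ne0$, there is exactly one equilibrium with winding number $h$, up to rotations about the axis. It minimizes $W$ in $\A_h$, and every solution of the flow in $\A_h$ converges to one of its rotations.
\item[(ii)] If $h_\phi=0$, every local minimizer in $\A_h$ is independent of $\phi$.
\end{itemize}
If moreover $K_1=K_2=K_3$, then:
\begin{itemize}
\item[(iii)] For each $b_0>1$ there is $h_0$ such that, if $b\ge b_0$ and $|h_\theta|\ge h_0$, there is exactly one local minimizer with winding number $(h_\theta,0)$, up to $\n\mapsto-\n$.
\item[(iv)] There are absolute constants $c>0$ and $b_1>1$ such that, for $1<b<b_1$ and every $h_\theta\in\Z$, the class $(h_\theta,0)$ contains at least
\[
\frac{c}{\sqrt{b-1}\;|\log(b-1)|}-2|h_\theta|
\]
pairwise inequivalent local minimizers.
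\end{itemize}
\end{theorem}

\subsection{Consequences of rotational invariance}
The proof of (i) is an instance of the sliding method \cite{BN}. For a related uniqueness result on $0$-homogeneous planar fields, see \cite{CL}.

\begin{proof}[Proof of (i) and (ii)]
(i) Let $\alpha,\beta\in\A_h$ be equilibria; they are smooth by Theorem \ref{th:reg}. Each $\alpha^\tau=\alpha(s,\phi+\tau)$ is an equilibrium, and $\alpha^\tau-\beta$ is periodic. The continuous function $\tau\mapsto\min(\alpha^\tau-\beta)$ changes by $2\pi h_\phi\neq0$ when $\tau$ increases by $2\pi$, so it vanishes for some $\tau$. For this $\tau$, the difference $\alpha^\tau-\beta$ is a nonnegative solution of a linear elliptic equation with bounded coefficients, and it has a zero. By the strong maximum principle, $\beta=\alpha^\tau$. The remaining claims follow from the existence of a minimizer and from Theorem \ref{th:flow}.

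(ii) At a local minimizer, the linearization of $\cL$ is a nonnegative self-adjoint scalar elliptic operator on $\Omega$, and $\partial_\phi\alpha$ lies in its kernel. If $\partial_\phi\alpha\not\equiv0$, it is a principal eigenfunction and has a strict sign. This is impossible when $h_\phi=0$, because its mean is zero.
\end{proof}

\subsection{The one-constant approximation}
From now on $K_1=K_2=K_3$ and $h_\phi=0$. Replacing $\alpha$ by $-\alpha$, we may assume $N:=2h_\theta\ge0$. Put $y=2\alpha-\pi$, so that $y(s+2\ell,\phi)=y(s,\phi)+2\pi N$.

By \cite[Section 7.2]{SSV}, $W$ equals, up to a positive factor and an additive constant, the integral over $\T$ of $|\nabla_s\alpha|^2+\frac12(c_1^2-c_2^2)\cos2\alpha$, where $c_1=1/r$ and $c_2=\cos\theta/(R+r\cos\theta)$. In flat coordinates, the energy and its Euler--Lagrange equation therefore become
\begin{equation}\label{eq:sg}
J(y)=\int_\Omega\tfrac12|\nabla y|^2-Q(s)\cos y,\qquad\Delta y=Q\sin y,
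\end{equation}
with $Q=b(b+2\cos\theta)$. Since $(b+\cos\theta)(b-\cos\omega s)=\omega^2$, we have
\begin{equation}\label{eq:Q}
Q(s)=\frac{2b\omega^2}{b-\cos\omega s}-b^2.
\end{equation}
This function is even and decreasing on $[0,\ell]$, and $Q\ge b(b-2)\ge-1$.

For (iii) we use a Lyapunov--Schmidt reduction. The reduced energy is constant up to exponentially small terms. We estimate these by shifting the variable into the complex domain, as is customary in the study of separatrix splitting.

\begin{proof}[Proof of (iii)]
Constants may depend on $b_0$. By (ii), it suffices to consider functions of $\xi=\omega s$. Write $y=N\xi+\beta+v$, where $\beta\in\R$ and $v$ is $2\pi$-periodic with zero mean. Up to constants, the energy is
\[
\int_0^{2\pi}\tfrac12v'^2-q(\xi)\cos(N\xi+\beta+v)\,d\xi,\qquad q=\frac Q{\omega^2}=\frac{2b}\omega\sum_{j\in\Z}\rho^{|j|}e^{ij\xi}-\frac{b^2}{\omega^2},
\]
where $\rho=b-\omega\in(0,1)$. For $b\ge b_0$, the ratio $b/\omega\geq1$ is bounded and $\rho$ stays away from $1$.

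\emph{Step 1: reduction.} Let $m_\pm$ be complex periodic functions with $\|m_\pm\|_{H^{-1}}\le\eps$. On the space of complex periodic $H^1$ functions with zero mean, consider
\[
I(v)=\frac12\int_0^{2\pi}v'^2-m_+e^{iv}-m_-e^{-iv}\,d\xi.
\]
Its critical points solve
\begin{equation}\label{eq:aux}
-v''=\tfrac i2\,\Pi(m_+e^{iv}-m_-e^{-iv}),
\end{equation}
where $\Pi$ removes the mean. In one dimension $H^1$ is an algebra, and $\|mw\|_{H^{-1}}\le C\|m\|_{H^{-1}}\|w\|_{H^1}$. For small $\eps$, the contraction principle therefore gives a unique solution in the unit ball of $H^1$. It depends holomorphically on $m_\pm$, it is real if $m_-=\overline{m_+}$, and
\begin{equation}\label{eq:crit}
\|v\|_{H^1}\le C\eps,\qquad I(v)=-\frac12\int_0^{2\pi}(m_++m_-)\,d\xi+O(\eps^2).
\end{equation}

\emph{Step 2: the reduced energy.} Fix a large $L$, and let $N$ be so large that $N\ge e^{3L/2}$ and $e^L\rho^N\le\frac12$. For complex $\beta$ in the strip $|\im\beta|\le N\log(1/\rho)-L$, take
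\[
m_\pm(\xi)=q(\xi-\beta/N)\,e^{\pm iN\xi}.
\]
The $j$-th Fourier coefficient of $q(\cdot-\beta/N)$ is at most $Ce^{-L|j|/N}$ in modulus. Splitting the sum at $|j|=3N/4$, we get
\[
\|m_\pm\|_{H^{-1}}^2\le C\sum_j\frac{e^{-2L|j|/N}}{1+(j\pm N)^2}\le C\Big(e^{-3L/2}+\frac1N\Big)\le Ce^{-3L/2}=:\eps^2.
\]
So the critical value $\mathcal F(\beta)$ from Step 1 is holomorphic in the strip. For real $\beta$, a translation in $\xi$ shows that it is also the critical value for $m_\pm=q(\xi)e^{\pm i(N\xi+\beta)}$; call $v_\beta$ the corresponding critical point. In particular $\mathcal F$ is $2\pi$-periodic, and for real $\beta$ it is the energy of $N\xi+\beta+v_\beta$. By \eqref{eq:crit},
\[
\mathcal F(\beta)=-\frac{4\pi b}\omega\,\rho^N\cos\beta+\mathcal R(\beta),\qquad|\mathcal R|\le Ce^{-3L/2}\ \text{ in the strip}.
\]
The $k$-th Fourier coefficient of $\mathcal R$ is thus at most $Ce^{-3L/2}(e^L\rho^N)^{|k|}$. Hence $|\mathcal R'|+|\mathcal R''|\le Ce^{-L/2}\rho^N$ on $\R$. For $L$ large, $\mathcal F$ has exactly one local minimum in each period.

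\emph{Step 3: conclusion.} Let $y=N\xi+\beta+v$ be a local minimizer. From $|v''|\le|q|\le C$ we get $\|e^{\pm iv}\|_{H^1}\le C$. Then \eqref{eq:aux} gives $\|v\|_{H^1}\le C\eps\le1$, so $v=v_\beta$. Since $v_\beta$ is continuous in $\beta$, the number $\beta$ is a local minimum point of $\mathcal F$. Hence $y$ is unique modulo $2\pi$, that is, $\n$ is unique up to sign. Existence is given by the global minimizer.
\end{proof}

\subsection{Multiplicity on fat tori}
We trap the minimizers in (iv) between barriers. The upper barrier expresses that walls cannot cross the outer equator $s=0$. It is constructed in Appendix A.

\begin{lemma}\label{lem:super}
For $b$ close to $1$ there is an increasing $\bar y\in C^{1,1}[0,\ell]$ with
\[
\bar y(0)=1,\qquad\bar y'(0)=0,\qquad\bar y''\le Q\sin\bar y,\qquad\bar y(s)\ge s/5,
\]
and $\bar y'>0$ on $(0,\ell]$.
\end{lemma}

The lower barrier expresses that distant walls are drawn towards the outer equator.

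\begin{lemma}\label{lem:sub}
There is $c>0$ such that, for $b$ close to $1$ and $M=\lfloor c\ell/\log\ell\rfloor$, there is a nondecreasing $Y\in C^{1,1}[\ell/4,\ell]$ with $Y''\ge Q\sin Y$ and $Y(\ell/4)<-2\pi M$. Moreover, $Y$ equals a constant in $(0,\pi)$ on $[3\ell/4,\ell]$, and $Y'>0$ wherever $Y\le0$.
\end{lemma}
\begin{proof}
Let $V=-Q$. By \eqref{eq:Q}, for large $\ell$ we have $\frac12\le V\le1$ on $[\ell/4,\ell]$ and $V'\ge c\ell^{-3}$ on $[\ell/4,3\ell/4]$. Let $Y$ solve
\[
Y''=-V\sin Y,\qquad Y(\ell/2)=0,\qquad Y'(\ell/2)=2\sqrt{V(\ell/2)}.
\]
The function $H=\frac12Y'^2-V(1+\cos Y)$ satisfies $H(\ell/2)=0$ and $H'=-V'(1+\cos Y)\le0$. Since $|Y''|\le1$, we have $|Y|<\pi/2$ for $|s-\ell/2|\le\frac12$, and $Y(\ell/2+\frac12)>\frac12$. It follows that
\[
H\ge c\ell^{-3}\ \text{ on }[\tfrac\ell4,\tfrac\ell2-\tfrac12],\qquad H\le-c\ell^{-3}\ \text{ on }[\tfrac\ell2+\tfrac12,\tfrac{3\ell}4].
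\]

On $[\ell/4,\ell/2)$ we have $H>0$, so $Y'>0$. On the first interval above, $Y'^2\ge c\ell^{-3}+1+\cos Y$. There $Y$ increases by $2\pi$ over a length at most
\[
\int_0^{2\pi}(c\ell^{-3}+1+\cos z)^{-1/2}\,dz\le C\log\ell.
\]
This gives the bound on $Y(\ell/4)$.

On $(\ell/2,3\ell/4]$ we have $H<0$, so $Y<\pi$. Suppose that $Y'>0$ throughout this interval. On $[\ell/2+\frac12,3\ell/4]$, the function $Z=\pi-Y$ is then decreasing, takes values in $(0,\pi-\frac12)$, and satisfies $Z''=V\sin Z\ge cZ$. Also $\frac12Z^2\ge1+\cos Y\ge-H\ge c\ell^{-3}$. Comparison, starting from the right endpoint, yields $Z(\ell/2+\frac12)\ge c\ell^{-3/2}\cosh(c\ell)$. This is absurd for large $\ell$.

So $Y'$ has a first zero $s_1\in(\ell/2,3\ell/4]$, and $Y(s_1)\in(0,\pi)$. We redefine $Y$ to be constant on $[s_1,\ell]$. There $Q\sin Y<0=Y''$, as required.
\end{proof}

\begin{proof}[Proof of (iv)]
\emph{Step 1: barriers.} Fix an integer $k$ with $1\le k\le M-N$. Put $j=k$ for $s<0$ and $j=k+N$ for $s\ge0$. On $[-\ell,\ell]$ define
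\[
y^+(s)=\min\{\bar y(|s|),(2j+1)\pi\},\qquad
y^-(s)=\begin{cases}0,&|s|\le\ell/4,\\ \max\{0,Y(|s|)+2\pi j\},&|s|\ge\ell/4.\end{cases}
\]
For large $\ell$ we have $\bar y(\ell/4)\ge\ell/20>(2M+1)\pi$. Hence $y^+=(2j+1)\pi$ for $|s|\ge\ell/4$, and $y^-<y^+$ everywhere. Both functions are constant near $\pm\ell$ and satisfy $y^\pm(\ell)=y^\pm(-\ell)+2\pi N$. They thus extend to Lipschitz functions in our class.

Multiples of $\pi$ solve \eqref{eq:sg}, and $\bar y'(0)=0$. Therefore $y^+$ is a weak supersolution and $y^-$ is a weak subsolution of \eqref{eq:sg}. Each has a corner, so neither is a solution.

\emph{Step 2: a minimizer between the barriers.} Let $\mathsf p(y)$ be the pointwise projection of $y$ onto $[y^-,y^+]$. Modify the potential in $J$ outside this interval so that the nonlinearity becomes $Q\sin\mathsf p(y)+y-\mathsf p(y)$. The modified functional is coercive on our class and has a minimizer $y$. Subtract the inequalities for $y^\pm$ from its equation and test with $(y-y^+)_+$ and $(y^--y)_+$. This gives $y^-\le y\le y^+$.

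So $y$ solves \eqref{eq:sg} and minimizes $J$ among all functions between the barriers. By the strong maximum principle, $y^-<y<y^+$. Consequently $\alpha=(y+\pi)/2$ minimizes $W$ in a neighbourhood for the uniform distance.

It is also a local minimizer in $H^1$. Indeed, let $\beta_0$ be close to $\alpha$ in $H^1$, and let $\beta(t)$ be the flow starting from $\beta_0$. By \eqref{eq:stab}, $\beta(1)$ is close to $\alpha$ in $L^2$. By Step 4 in the proof of Theorem \ref{th:flow}, its gradient is bounded. So $\beta(1)$ is uniformly close to $\alpha$, and $W(\beta_0)\ge W(\beta(1))\ge W(\alpha)$.

\emph{Step 3: counting.} By (ii), $y=y(s)$. The barriers give $0<y(0)<1$, $y(\ell)>2\pi(k+N)$, and $0<y<2\pi(k+N)+\pi$ on $[-\ell,\ell]$. Hence
\[
2\pi(k+N)-1<\max_{|s|\le\ell}|y(s)-y(0)|<2\pi(k+N)+\pi.
\]
The middle quantity is the same for equivalent fields, and these intervals are disjoint for different $k$. We have found at least $M-2|h_\theta|$ inequivalent local minimizers. Since $\ell=\pi/\sqrt{b^2-1}$, the claim follows.
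\end{proof}

\section*{Appendix A. The upper barrier}

\begin{proof}[Proof of Lemma \ref{lem:super}]
Define $\bar y\in C^1$ by $\bar y(0)=1$, $\bar y'(0)=0$ and
\[
\bar y''=0.84\,Q\ \text{ on }(0,1),\qquad\bar y''=0\ \text{ on }(1,\tfrac32),\qquad\bar y''=Q\sin\bar y\ \text{ on }(\tfrac32,\ell).
\]
On $[\frac32,\ell]$ the function $\mathcal H=\frac12\bar y'^2-Q(1-\cos\bar y)$ satisfies $\mathcal H'=-Q'(1-\cos\bar y)\ge0$.

By \eqref{eq:Q}, $Q\to Q_1(s)=\frac4{1+s^2}-1$ locally uniformly as $b\to1$. We first compute with $Q_1$ in place of $Q$. We have
\begin{gather*}
\bar y(1)=1+0.84\,(\pi-2\log2-\tfrac12)\in(2.05,\,2.055),\\
\bar y'(1)=0.84\,(\pi-1)\in(1.79,\,1.8),\qquad\bar y(\tfrac32)\in(2.94,\,2.955).
\end{gather*}
On $[0,\frac32]$ we have $Q_1>0$ and $1\le\bar y<\pi$. On $[0,1]$ we have $\bar y<\pi-1$, so $\sin\bar y\ge\sin1>0.84$. Thus $\bar y''<Q_1\sin\bar y$ on $(0,1)$ and on $(1,\frac32)$, with a positive margin.

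Next, $Q_1(\frac32)=\frac3{13}$, $Q_1(2)=-\frac15$ and $Q_1(\frac73)=-\frac{11}{29}$. So $|\bar y''|<0.38$ on $[\frac32,\frac73]$. Therefore $\bar y'>1.4$ on this interval, $\bar y(2)<3.91<\frac{5\pi}4$, and $\bar y(\frac73)<4.6<\frac{3\pi}2$. It follows that $1-\cos\bar y\ge1.7$ on $[\frac32,2]$ and $1-\cos\bar y\ge1$ on $[2,\frac73]$. Hence
\[
\mathcal H(\tfrac73)\ge\frac{1.79^2}2-\frac6{13}+1.7\Big(\frac3{13}+\frac15\Big)+\Big(\frac{11}{29}-\frac15\Big)>2.05.
\]

By continuous dependence on $[0,\frac73]$, for $b$ close to $1$ the differential inequality persists, $\bar y'>0$ on $(0,\frac73]$, and $\mathcal H(\frac73)>2.02$. Since $Q\ge-1$ and $\mathcal H$ is nondecreasing, $\frac12\bar y'^2\ge\mathcal H-2>0.02$ on $[\frac73,\ell]$. So $\bar y'>\frac15$ there. Together with $\bar y\ge1$ on $[0,\frac73]$, this gives $\bar y(s)\ge s/5$.
\end{proof}

\end{document}
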